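\documentclass[a4paper, 10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Forb}{\mathit{Forb}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\prof}{\mathrm{prof}}

\title{Deciding amalgamation for universal Horn sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We show that it is decidable whether the finite models of a universal Horn sentence, in a relational language of any arity, have the amalgamation property. This answers a question of Bodirsky, Rydval and Schrottenloher. We prove that if amalgamation fails at all, then it fails for structures below an explicit size. By contrast, it is undecidable whether the finite models of such a sentence are the reducts of the members of an amalgamation class.

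\section{Introduction}

This paper concerns the effective side of the classification of countable homogeneous structures, and solves a problem posed in \cite[Question 1]{brs}. By Fra\"iss\'e's Theorem, classifications such as those in \cite{cherlin} and \cite{lt} depend on recognizing which sets of constraints define amalgamation classes. For finitely many constraints in a binary language there is an algorithm which does this (see \cite{lachlan1} and \cite[Theorem 4]{bks}). The reason is that a two-point amalgamation then requires a decision about just one edge, and each bad decision has a small witness. In higher arity there are unboundedly many new tuples to decide, and the argument breaks down, although one can still recognize the constraints which define \emph{stable} homogeneous structures \cite[Theorem 6.2]{lachlan2}.

We consider constraints given by universal Horn sentences. Partial orders, equivalence relations and $K_n$-free graphs are familiar examples. Bodirsky, Rydval and Schrottenloher \cite{brs} proved that the joint embedding property is undecidable for such sentences, and asked about the amalgamation property. Rydval gave lower bounds in \cite{rydval1}, and improved them in \cite{rydval3} to ExpTime-hardness in arity three and 2ExpTime-hardness in general. Decidability is recorded as open in \cite{rydval3}. There is also a conditional procedure in \cite{rydval2}, which depends on an unproved hypothesis about Ramsey expansions. We show that the problem is decidable in all arities, in elementary time and with no additional hypothesis (Theorem~\ref{decidable}). We also show that it becomes undecidable if the language may first be expanded (Theorem~\ref{reducts}), which answers Question 5 of \cite{rydval2}.

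The method comes from the work of Lockett and Truss on coloured multipartite graphs \cite{lt}. To prove their `non-complication theorem' they enlarge the base of a two-point amalgamation problem which has no solution. Each new edge must then suit two contexts at once. They arrange this by duplicating the two special vertices, realizing all the copies in one graph, and letting a single amalgamation choose the edge \cite[Section 6.1]{lt}. We use the same device with unboundedly many copies, spread over a tree. The unravelling and shortening of derivation trees which go with this are standard techniques in the study of Datalog (see for instance \cite{cgkv}).

To be precise, a \emph{Horn clause} is a formula $\alpha_1 \wedge \ldots \wedge \alpha_p \to \beta$ with $p \ge 0$, universally quantified over its variables. The \emph{premises} $\alpha_i$ are atomic, the \emph{conclusion} $\beta$ is atomic or is $\bot$, and equalities count as atomic formulae. A \emph{(universal) Horn sentence} $\Phi$ is a finite conjunction of Horn clauses. Its language consists of the relation symbols occurring in it, and there are no constants or function symbols. All symbols have positive arity, apart from one introduced in Lemma~\ref{normal}. Structures are finite and may be empty. We write $\Mod(\Phi)$ for the class of finite models of $\Phi$, and call its members simply \emph{models}.

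A \emph{fact on} a set $V$ is an expression $R(v_1, \ldots, v_r)$ with all $v_i \in V$. We regard a structure as a domain together with the set of facts which hold in it, and use the same letter for the structure and its domain. Unions of structures are formed by taking unions of domains and of sets of facts. We write $B|V$ for the substructure induced on $V$. We say that $C$ \emph{contains} $B$ if every element and fact of $B$ belongs to $C$, and that $C$ \emph{induces} $B$ if moreover $C|B = B$. Two structures \emph{agree on} $V$ if they induce the same structure there. If $p : V \to C$ is any map, the \emph{pullback} of $C$ along $p$ is the structure on $V$ whose facts are those whose images hold in $C$.

Let $B_1, B_2$ be models which agree on $A = B_1 \cap B_2$. An \emph{amalgam} is a model $C$ with embeddings of $B_1$ and $B_2$ into $C$ which coincide on $A$. The class $\Mod(\Phi)$ has the \emph{amalgamation property} if there always is one. A non-empty class of this kind is an \emph{amalgamation class}, and by Fra\"iss\'e's Theorem this happens exactly when it is the age of a countable homogeneous structure.

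\subsection{Preliminary results}

We begin by removing equality and $\bot$. The first step is the usual replacement of equality by a congruence, which is also used in \cite{rydval2}.

\begin{lem} \label{normal}
From a Horn sentence $\Phi$ one can compute in polynomial time a Horn sentence $\Phi'$, involving neither equality nor $\bot$, such that $\Mod(\Phi')$ has the amalgamation property if and only if $\Mod(\Phi)$ does.
\end{lem}

\begin{proof}
Obtain $\Phi_1$ by replacing equality by a new symbol $\approx$, and adding clauses which say that $\approx$ is an equivalence relation respected by all the relations. A structure $B$ satisfies $\Phi_1$ exactly when $\approx$ is a congruence and $B/{\approx}$ satisfies $\Phi$. If $\Mod(\Phi)$ has the amalgamation property, we amalgamate models $B_1, B_2$ of $\Phi_1$ by amalgamating their quotients, reading $\approx$ as equality in the result, and pulling back to $B_1 \cup B_2$. Conversely, we amalgamate models of $\Phi$ by reading $\approx$ as equality, amalgamating in $\Mod(\Phi_1)$, and taking the quotient.

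Now obtain $\Phi'$ from $\Phi_1$ by replacing $\bot$ by a new symbol $\Omega$ of arity zero, and adding $\Omega \to R(u_1, \ldots, u_r)$ for every symbol $R$. The models of $\Phi'$ are the models of $\Phi_1$, with $\Omega$ false, and the structures in which every fact holds. There are no embeddings between structures of different kinds, and those of the second kind can always be amalgamated.
\end{proof}

Until Section~\ref{effective} we fix a Horn sentence $\Phi$ without equality or $\bot$. Let $q$ be the number of relation symbols, and let $\ell \ge 2$ bound the arities, the number of variables in a clause, and the number of premises in a clause.

Substructures of models are models, and since equality does not occur, so are pullbacks of models. Each structure $B$ is contained in a least model on the same domain, its \emph{closure} $\cl(B)$. Any homomorphism from $B$ to a model is also a homomorphism from $\cl(B)$, since the pullback along it is a model containing $B$.

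\begin{lem} \label{test}
Models $B_1, B_2$ which agree on $B_1 \cap B_2$ have an amalgam if and only if $\cl(B_1 \cup B_2)$ induces both $B_1$ and $B_2$.
\end{lem}

\begin{proof}
If the closure induces both, then it is an amalgam. Conversely, the embeddings into an amalgam $C$ combine to give a homomorphism from $B_1 \cup B_2$ to $C$, and hence from its closure. A fact on $B_i$ which holds in the closure is therefore mapped to a fact of $C$, and so holds in $B_i$.
\end{proof}

We write $\AP_n$ for the statement that an amalgam exists whenever $|B_1 \cup B_2| \le n$. The amalgam is always taken to be $\cl(B_1 \cup B_2)$.

A \emph{derivation from $B$} is a finite rooted tree in which each node $t$ carries a fact $\phi_t$ on $B$, justified in one of two ways. Either $t$ has no children and $\phi_t$ holds in $B$, or $t$ carries an instance of a clause with conclusion $\phi_t$, and its children carry the premises. We write $V_t$ for the set of elements occurring in $\phi_t$ in the first case, and in the instance in the second. The facts of $\cl(B)$ are exactly those at the roots of derivations from $B$. Each node has at most $\ell$ children, and $|V_t| \le \ell$. Heights of trees are measured in edges, so a tree of height at most $h$ with this branching has at most $\ell^{h+1}$ nodes.

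\subsection{Two-point amalgamation and diagrams}

A \emph{diagram} is a structure $\Delta$ on a set $A \cup \{x, y\}$, where $x, y \notin A$ are distinct, such that no fact of $\Delta$ involves both $x$ and $y$, and both $\Delta|(A \cup \{x\})$ and $\Delta|(A \cup \{y\})$ are models. We call $A$ the \emph{base} and, following \cite{rydval3}, $x$ and $y$ the \emph{poles}. A set or a fact is \emph{one-sided} if it does not involve both poles. For $W \subseteq A$ we write $\Delta_W$ for the diagram $\Delta|(W \cup \{x, y\})$.

\begin{lem} \label{twopoint}
If $\Mod(\Phi)$ fails to have the amalgamation property, then there are a diagram $\Delta$ and a one-sided fact which holds in $\cl(\Delta)$ but not in $\Delta$.
\end{lem}

\begin{proof}
Choose $B_1, B_2$ having no amalgam, with $|B_1 - B_2| + |B_2 - B_1|$ least. Both differences are non-empty. Suppose that $B_1 - B_2$ has at least two elements, and let $v$ be one of them. By minimality we can amalgamate $B_1 - \{v\}$ with $B_2$, and then amalgamate the result with $B_1$, which is a contradiction. By symmetry both differences are singletons. So $B_1 \cup B_2$ is a diagram, and Lemma~\ref{test} applies.
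\end{proof}

We would like to shorten the derivation of such a fact by replacing a large part of it by a smaller one. This means attaching a new piece to the diagram. The difficulty is that diagrams need not amalgamate, even when models do.

\begin{eg} \label{posets}
Consider strict partial orders. There is a diagram with base $\{a\}$ in which $x < a$ and $a < y$, and one with base $\{b\}$ in which $y < b$ and $b < x$. No diagram contains both, since the side of $x$ would require $b < a$, and the side of $y$ would require $a < b$. This is the phenomenon expressed by the corresponding omission sets of \cite{lt}: an obstacle on one diagonal of a quadrilateral reappears on the other.
\end{eg}

\section{Trees of models}

In this section we show that amalgamation of small models suffices for amalgamating arbitrarily many small models along a tree.

A \emph{tree of models} is a family of models $B_t$, called \emph{bags}, indexed by the nodes of a finite tree, such that:
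\begin{enumerate}
\item[(i)] for each element, the nodes whose bags contain it form a connected set;
\item[(ii)] bags at adjacent nodes agree on their intersection.
\end{enumerate}
Its \emph{width} is the greatest size of a bag. By following the path between two nodes we see that any two bags agree on their intersection. So the union of the bags induces each of them.

\begin{lem} \label{tree}
Assume $\AP_{n + \ell}$. If $U$ is the union of a tree of models of width at most $n$, then $\cl(U)$ induces every bag.
\end{lem}

\begin{proof}
We first show that in a tree of models $(C_t)$ of width less than $n + \ell$, any one element $v$ may be added to all the bags. That is, there is a tree of models $(C^+_t)$ on the same tree, where $C^+_t$ has domain $C_t \cup \{v\}$ and induces $C_t$. Let $C^+_t = C_t$ if $v \in C_t$, and work outwards from these nodes. Any other node $t$ has a unique neighbour $t'$ nearer to them, and we let $C^+_t$ be the amalgam of $C_t$ and $C^+_{t'}|((C_t \cap C_{t'}) \cup \{v\})$. It has at most $n + \ell$ elements, and conditions (i) and (ii) hold by construction.

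Now let $(B_t)$ be the given tree of models. For $E \subseteq U$ with $|E| \le \ell$, let $U_E$ be the least structure on the domain of $U$ which contains $U$ and induces a model on each set $B_t \cup E$. This exists because the clauses are Horn. Note that $U_\emptyset = U$. We show that
\begin{equation} \label{coherent}
\text{if $E \subseteq E'$ and $|E'| \le \ell$, then $U_E$ and $U_{E'}$ agree on each $B_t \cup E$.}
\end{equation}
Certainly $U_{E'}$ contains $U_E$. The structures $U_E|(B_t \cup E)$ form a tree of models of width at most $n + |E|$. Add the elements of $E' - E$ to all its bags, one at a time. The union $U'$ of the resulting bags contains $U$ and induces a model on each $B_t \cup E'$, so it contains $U_{E'}$. Since $U'$ agrees with $U_E$ on each $B_t \cup E$, this proves (\ref{coherent}).

Define a structure $C$ on the domain of $U$ by letting a fact hold if it holds in $U_E$, where $E$ is the set of its elements. By (\ref{coherent}), if $|E'| \le \ell$ then $C|E' = U_{E'}|E'$, which is a model. As each clause has at most $\ell$ variables, $C$ is a model. By (\ref{coherent}) with $E = \emptyset$, it induces each $B_t$. Hence $C$ contains $\cl(U)$, and so $\cl(U)$ also induces each $B_t$.
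\end{proof}

It follows that the closure can be calculated separately on the two sides of an edge.

\begin{lem} \label{cut}
Assume $\AP_{n + 2\ell}$, and let $U$ be the union of a tree of models of width at most $n$. Let $U_1, U_2$ be the unions of the bags on the two sides of an edge, and let $\sigma = U_1 \cap U_2$. Suppose that $E_i \subseteq U_i$ and $|E_1| + |E_2| \le \ell$, and put $P_i = \cl(U_i)|(\sigma \cup E_i)$. Then
\[ \cl(U)|(\sigma \cup E_1 \cup E_2) = \cl(P_1 \cup P_2). \]
\end{lem}

\begin{proof}
The left-hand side is a model containing $P_1 \cup P_2$, so it contains $P = \cl(P_1 \cup P_2)$.

The set $\sigma$ is the intersection of the bags at the ends of the edge. By Lemma~\ref{tree}, $P_1$ and $P_2$ agree on $\sigma$, so $P$ induces both of them. Replace each bag $B_t$ on side $i$ by $\cl(U_i)|(B_t \cup E_i)$, and subdivide the edge by a new node with bag $P$. This gives a tree of models of width at most $n + \ell$ whose union contains $U$. By Lemma~\ref{tree} the closure of this union induces $P$, and the reverse inclusion follows.
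\end{proof}

\section{Profiles of diagrams}

We now introduce the information which will tell us when two diagrams may be combined. It records what a diagram forces on copies of its poles.

A \emph{set of copies} is a finite set $Z$, each member of which is designated as a copy of $x$ or as a copy of $y$. We call this its \emph{kind}. Let $\Delta$ be a diagram whose base $A$ is disjoint from $Z$. For $z \in Z$, let $\Delta^z$ be the model on $A \cup \{z\}$ obtained from the appropriate side of $\Delta$ by renaming the pole as $z$. We write $\Delta[Z]$ for the union of $\Delta|A$ and all the $\Delta^z$.

\begin{lem} \label{copies}
Assume $\AP_{n + 2\ell}$, and let $\Delta$ be a diagram whose base $A$ has at most $n$ elements. For any set of copies $Z$, the model $\cl(\Delta[Z])$ induces $\Delta|A$ and each $\Delta^z$. It also induces $\cl(\Delta[E])$ whenever $E \subseteq Z$ and $|E| \le \ell$.
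\end{lem}

\begin{proof}
For the first statement apply Lemma~\ref{tree} to the star with centre $\Delta|A$ and leaves $\Delta^z$ for $z \in Z$. For the second apply it to the star with centre $\cl(\Delta[E])$ and leaves $\Delta^z$ for $z \in Z - E$. This is a tree of models by the first statement.
\end{proof}

Fix a set $Z_0$ consisting of $\ell$ copies of each pole. For $\Gamma \subseteq A$, the \emph{profile} of $\Delta$ over $\Gamma$ is
\[ \prof(\Delta, \Gamma) = \cl(\Delta[Z_0])|(\Gamma \cup Z_0). \]
A profile $\pi$ is invariant under the permutations of $Z_0$ which preserve kinds. So for any set of copies $Z$ we may define a structure $\pi[Z]$ on $\Gamma \cup Z$ as follows. A fact holds in $\pi[Z]$ if it becomes a fact of $\pi$ when the copies in it are renamed injectively as members of $Z_0$ of the same kinds. A fact involves at most $\ell$ copies, so under the hypotheses of Lemma~\ref{copies},
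\begin{equation} \label{allZ}
\cl(\Delta[Z])|(\Gamma \cup Z) = \pi[Z] \quad \text{for all $Z$, where } \pi = \prof(\Delta, \Gamma).
\end{equation}

Our hypotheses will give no control over the profile of a large diagram, so we approximate it from within. If $\Gamma \subseteq W \subseteq A$, we say that $W$ is \emph{adequate for $\Gamma$} if $\prof(\Delta_{W'}, \Gamma) = \prof(\Delta_W, \Gamma)$ whenever $W \subseteq W' \subseteq A$ and $|W' - W| \le \ell^2$. Let $f = q(3\ell)^\ell$, which bounds the number of facts on a set of at most $3\ell$ elements.

\begin{lem} \label{adequate}
If $\Gamma \subseteq W_0 \subseteq A$ and $|\Gamma| \le \ell$, then there is a set $W \supseteq W_0$ which is adequate for $\Gamma$ and has at most $|W_0| + \ell^2 f$ elements.
\end{lem}

\begin{proof}
Enlarging $W$ can only add facts to $\prof(\Delta_W, \Gamma)$. Start with $W_0$, and as long as the current set is not adequate, add at most $\ell^2$ elements so as to gain a fact. Since $|\Gamma \cup Z_0| \le 3\ell$, this happens at most $f$ times.
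\end{proof}

\section{Transfer between diagrams}

In this section we show that a small diagram can be attached to an arbitrarily large one, provided that their profiles match. We first fix the bounds, whose meanings will appear in the proofs:
\begin{align*}
h &= (\ell + 1) f 2^f, & w &= \ell^{h+2} + \ell^2 f, \\
m &= w + \ell, & e &= (m + \ell + 1) 3^{m + \ell} 2^{q(m + \ell)^\ell}, \\
d &= (m + 1) q (m + w)^\ell 2^e, & N &= m \ell^{d+1} + w.
\end{align*}
Since $N \ge m + \ell^2 + 2\ell$, the hypothesis $\AP_N$ allows us to use Lemmas~\ref{tree}, \ref{cut} and \ref{copies}, and equation (\ref{allZ}), with any $n \le m + \ell^2$.

The `transfer theorem' reads as follows. No restriction is placed on the size of $A$.

\begin{thm} \label{transfer}
Assume $\AP_N$. Let $\Delta, \Delta'$ be diagrams with the same poles and with bases $A, A'$, and let $\Gamma = A \cap A'$. Suppose that $W \subseteq A$ is adequate for $\Gamma$ in $\Delta$, that $|W|, |A'| \le w$, and that $\prof(\Delta_W, \Gamma) = \prof(\Delta', \Gamma)$. Then there is a diagram with base $A \cup A'$ which induces $\Delta$ and contains $\Delta'$.
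\end{thm}

\subsection{Proving the transfer theorem}

Throughout this subsection we assume the hypotheses of Theorem~\ref{transfer}. We write $\pi$ for the common profile, and $S = A' - \Gamma$.

An \emph{obstruction} consists of the following. First there is a rooted tree of models $(B_t)$ of width at most $m$, in which each node has at most $\ell$ children, each bag includes $\Gamma$, and the union $U$ is disjoint from $S$. We write $r$ for the root, and for $t \ne r$ we write $\sigma_t$ for the intersection of $B_t$ with the bag of its parent. Next there is a set of copies $Z \subseteq U - \Gamma$. Finally each node $t$ carries a fact $\psi_t$, and we require that:
\begin{enumerate}
\item[(O1)] $\psi_r$ is a fact on $B_r$ which does not hold in $B_r$, and for $t \ne r$, $\psi_t$ is a fact on $\sigma_t \cup S$;
\item[(O2)] $\psi_t$ holds in the closure of the structure on $B_t \cup S$ formed by $B_t$, by $\Delta'[Z \cap B_t]$, and by the facts $\psi_c$ for the children $c$ of $t$;
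\item[(O3)] $\cl(U)|(\Gamma \cup Z) = \pi[Z]$.
\end{enumerate}
The first lemma turns a failure of the theorem into an obstruction, by duplicating the poles. The second shows that there are no obstructions.

\begin{lem} \label{exists}
If the conclusion of Theorem~\ref{transfer} fails, then there is an obstruction.
\end{lem}

\begin{proof}
Close $\Delta \cup \Delta'$ under those instances of clauses whose elements form a one-sided set. The result is a diagram with base $A \cup A'$ containing $\Delta$ and $\Delta'$, so by assumption it does not induce $\Delta$. Hence there is a derivation from $\Delta \cup \Delta'$ in which every $V_t$ is one-sided, and whose root $r$ carries a fact on $A \cup \{x, y\}$ which does not hold in $\Delta$.

We unravel this derivation. Keep the elements of $W$. For each $v \in (A - W) \cup \{x, y\}$, take one new element for each connected component of $\{t : v \in V_t\}$. Let $p$ send each of these new elements to $v$, and fix $W$ pointwise. The bag $B_t$ consists of $W$ and the new elements whose components contain $t$. Thus $p$ maps $B_t$ bijectively to $W \cup (V_t - S)$, and we give $B_t$ the structure pulled back from $\Delta$. As $V_t$ is one-sided, $B_t$ is a model. So we have a tree of models of width at most $m$. Let $U$ be its union, and let $Z = p^{-1}\{x, y\}$, with the evident kinds. Each bag contains at most one member of $Z$.

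Let $\psi_t$ be the lift of $\phi_t$ to $B_t \cup S$, the elements of $S$ being left unchanged. If $c$ is a child of $t$, then the elements of $\phi_c$ lie in $V_c \cap V_t$, so they have the same lifts at $c$ and at $t$. This gives (O1). A fact of $\Delta$ lifts to a fact of $B_t$, a fact of $\Delta'$ lifts to a fact of $\Delta'[Z \cap B_t]$, and an instance of a clause lifts to an instance of that clause. This gives (O2).

It remains to prove (O3). Since $U$ contains $\Delta_W[Z]$, its closure contains $\pi[Z]$ by (\ref{allZ}). For the converse, let $E = \{z_1, \ldots, z_k\} \subseteq Z$ with $0 \le k \le \ell$. We must show that every fact of $\cl(U)$ on $\Gamma \cup E$ holds in $\pi[E]$.

Let $t_i$ be the node nearest the root whose bag contains $z_i$, and put
\[ D = W \cup \bigcup_{i=1}^k (B_{t_i} - \{z_i\}), \qquad W' = p(D). \]
Then $D$ is disjoint from $Z$, so $W \subseteq W' \subseteq A$, and $|W' - W| \le |D - W| \le \ell^2$. Let $C$ be the pullback of $\cl(\Delta_{W'}[E])$ to $D \cup E$, along the map which is $p$ on $D$ and the identity on $E$. By the adequacy of $W$ and (\ref{allZ}),
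\[ C|(\Gamma \cup E) = \pi[E]. \]

We form a new tree of models in which $C$ is a bag. At each old node $t$, take the pullback $B^*_t$ of $\Delta$ to $B_t \cup D$ along $p$. The image of this set is one-sided, so $B^*_t$ is a model, and it induces $B_t$. For each $t_i \ne r$, delete the edge from $t_i$ to its parent. Then add a node with bag $C$, and join it to each member of $\{r, t_1, \ldots, t_k\}$. This joins it once to each component, so the result is a tree.

The elements of $D$ lie in all the new bags. For a deleted edge we have $\sigma_{t_i} \subseteq B_{t_i} - \{z_i\} \subseteq D$, so for each element outside $D$, the old nodes containing it are still connected. The only such elements in $C$ are the $z_i$, and the new node is adjacent to $t_i$. So condition (i) holds. Condition (ii) holds along old edges, since both bags are pulled back along $p$. The bag $C$ meets $B^*_{t_i}$ in $D \cup \{z_i\}$, and if $r$ is not one of the $t_i$, it meets $B^*_r$ in $D$. By the first statement of Lemma~\ref{copies}, on these sets $C$ is also the pullback of $\Delta$ along $p$. So (ii) holds along the new edges too.

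The new tree of models has width at most $m + \ell^2$, and its union contains $U$. By Lemma~\ref{tree}, the closure of this union induces $C$. Hence every fact of $\cl(U)$ on $\Gamma \cup E$ holds in $\pi[E]$, as required.
\end{proof}

\begin{lem} \label{none}
There is no obstruction.
\end{lem}

\begin{proof}
Suppose otherwise, and choose an obstruction with as few nodes as possible. We first bound its size.

For $t \ne r$, let $U_t$ be the union of the bags at $t$ and its descendants. Number the elements of $\sigma_t$ from $1$ to $|\sigma_t|$, beginning with those of $\Gamma$ in a fixed order. Using this numbering, define the \emph{state} of $t$ to consist of the number $|\sigma_t|$, the fact $\psi_t$, and the set of all structures
\[ \cl(U_t)|(\sigma_t \cup E), \quad \text{where } E \subseteq (Z \cap U_t) - \sigma_t \text{ and } |E| \le \ell. \]
In these structures the members of $Z$ are marked with their kinds, and the elements of $E$ are numbered after those of $\sigma_t$, in all possible ways. There are at most $e$ marked structures on initial segments of $\{1, \ldots, m + \ell\}$, and so there are at most $d$ states.

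Suppose that $t \ne r$ has a proper descendant $t'$ with the same state. The numberings give a bijection $g : \sigma_{t'} \to \sigma_t$ which fixes $\Gamma$ and, when extended by the identity on $S$, carries $\psi_{t'}$ to $\psi_t$. By Lemma~\ref{tree} and the case $E = \emptyset$, it is an isomorphism from $B_{t'}|\sigma_{t'}$ to $B_t|\sigma_t$ which preserves the marks. Replace the subtree at $t$ by a copy of the subtree at $t'$, together with its marks and facts, renaming $\sigma_{t'}$ by $g$ and giving new names to the other elements of $U_{t'}$. The result is a tree of models with fewer nodes, and (O1) and (O2) still hold. Write $U^*$ for its union, $U^*_t$ for the union of the inserted bags, and $Z^*$ for its set of copies.

To verify (O3), let $E \subseteq Z^*$ with $|E| \le \ell$. Put $E_2 = E \cap (U^*_t - \sigma_t)$ and $E_1 = E - E_2$. Since the states were equal, there is $E'_2 \subseteq (Z \cap U_t) - \sigma_t$ such that $\cl(U^*_t)|(\sigma_t \cup E_2)$ is isomorphic to $\cl(U_t)|(\sigma_t \cup E'_2)$, by a map which fixes $\sigma_t$ pointwise and preserves kinds. The bags on the other side of the edge above $t$ have not changed. So by Lemma~\ref{cut}, applied to both trees, this map extends by the identity on $E_1$ to an isomorphism
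\[ \cl(U^*)|(\sigma_t \cup E_1 \cup E_2) \longrightarrow \cl(U)|(\sigma_t \cup E_1 \cup E'_2). \]
By (O3) for $U$, it follows that $\cl(U^*)|(\Gamma \cup E) = \pi[E]$. Every fact involves at most $\ell$ copies, so (O3) holds for $U^*$. This contradicts minimality.

Thus the states along any branch are distinct. The tree therefore has height at most $d$, and $|U| \le m \ell^{d+1}$.

Now the models $\cl(U)$ and $\cl(\Delta'[Z])$ intersect in $\Gamma \cup Z$, where both induce $\pi[Z]$, by (O3) and (\ref{allZ}). Their union has $|U| + |S| \le N$ elements, so they have an amalgam $C$. By (O2) and induction from the leaves, every $\psi_t$ holds in $C$. But $C$ induces $\cl(U)$, which induces $B_r$ by Lemma~\ref{tree}. So $\psi_r$ holds in $B_r$, contrary to (O1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
This is immediate from Lemmas~\ref{exists} and \ref{none}.
\end{proof}

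\section{Non-complication for Horn sentences}

We can now show that large diagrams present no difficulties beyond those presented by small ones. By analogy with \cite{lt}, we call this the `non-complication theorem'.

\begin{thm} \label{main}
Let $\Phi$ be a Horn sentence without equality or $\bot$, and let $N$ be as in Section 4. If $\AP_N$ holds, then $\Mod(\Phi)$ has the amalgamation property.
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{twopoint} there are a diagram $\Delta$, with base $A$ say, and a derivation from $\Delta$ of a one-sided fact $\phi$ which does not hold in $\Delta$. Among all such diagrams and derivations, choose a pair for which the derivation has as few nodes as possible.

If the derivation has height at most $h$, then it involves at most $\ell^{h+2}$ elements. Restricting $\Delta$ to these and the poles gives a failure of $\AP_N$, by Lemma~\ref{test}. So the height exceeds $h$. Consider the last $h + 1$ nodes of a longest branch. For each such node $t$, the subderivation at $t$ has height at most $h$, so it involves at most $\ell^{h+2}$ elements. Let $\Gamma_t$ be the set of elements of $A$ occurring in $\phi_t$. By Lemma~\ref{adequate} there is a set $W_t \subseteq A$ of size at most $w$ which is adequate for $\Gamma_t$, and includes all the elements of $A$ occurring in this subderivation.

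Number the elements of $\Gamma_t$, and use this numbering to label $t$ by $|\Gamma_t|$, by $\phi_t$, and by $\prof(\Delta_{W_t}, \Gamma_t)$. There are at most $(\ell + 1) f 2^f = h$ labels. Hence two of the nodes have the same label, say $t$ and its proper descendant $t'$. The numberings give a bijection $g : \Gamma_{t'} \to \Gamma_t$ which carries $\phi_{t'}$ to $\phi_t$ and the one profile to the other, the poles and $Z_0$ being kept fixed.

Let $\Delta'$ be a copy of $\Delta_{W_{t'}}$ with the same poles, in which $\Gamma_{t'}$ is renamed by $g$ and the other elements of the base are new. Then $\prof(\Delta', \Gamma_t) = \prof(\Delta_{W_t}, \Gamma_t)$. By Theorem~\ref{transfer}, there is a diagram $\Delta^+$ which induces $\Delta$ and contains $\Delta'$.

The renaming turns the subderivation at $t'$ into a derivation of $\phi_t$ from $\Delta'$. Substituting this for the subderivation at $t$ gives a derivation of $\phi$ from $\Delta^+$ with fewer nodes than the original. Since $\Delta^+$ induces $\Delta$, the fact $\phi$ does not hold in $\Delta^+$. This contradicts our choice.
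\end{proof}

\subsection{The decision procedure} \label{effective}

We return to arbitrary Horn sentences, in which equality and $\bot$ may occur.

\begin{thm} \label{decidable}
There is an algorithm, running in elementary time, which given a universal Horn sentence $\Phi$ in a relational language decides whether $\Mod(\Phi)$ has the amalgamation property.
\end{thm}

\begin{proof}
Apply Lemma~\ref{normal}, and compute $N$ for the resulting sentence. List all pairs of models on subsets of $\{1, \ldots, N\}$ which agree on their intersection, and test each pair using Lemma~\ref{test}. By Theorem~\ref{main}, the amalgamation property holds exactly when all the tests succeed. The numbers $f, h, w, e, d, N$ are bounded by towers of $1, 2, 3, 4, 5, 6$ exponentials respectively, applied to a polynomial in the length of $\Phi$. So the running time is elementary.
\end{proof}

Two variants follow easily. The \emph{strong} amalgamation property asks for an amalgam in which the images of $B_1$ and $B_2$ meet only in the image of $B_1 \cap B_2$. We write $\Forb({\cal F})$ for the class of finite structures embedding no member of ${\cal F}$.

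\begin{cor}
The following are decidable:
\begin{enumerate}
\item[(i)] whether $\Mod(\Phi)$ has the strong amalgamation property, given a Horn sentence $\Phi$;
\item[(ii)] whether $\Forb({\cal F})$ has the amalgamation property, given a finite family ${\cal F}$ of structures in a finite relational language such that $\Forb({\cal F})$ is closed under binary direct products.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), add the clause $P(u) \to P(u)$ for a new unary symbol $P$. If the old class has strong amalgamation, then the new one has amalgamation. Conversely, if we make $P$ true exactly on $B_1 - B_2$, then any amalgam is strong.

For (ii), we use McKinsey's argument \cite{mckinsey}. Axiomatize the class by clauses $\alpha \to \beta_1 \vee \ldots \vee \beta_k$, where $\alpha$ is a conjunction of atomic formulae and the $\beta_j$ are atomic. If $k \ge 1$, then some $\alpha \to \beta_j$ holds throughout the class, since otherwise a product of counterexamples would violate the clause. We can find such a $j$ by inspecting the structures with at most as many elements as the clause has variables. This gives a Horn axiomatization, to which we add a tautology for any symbol no longer mentioned. Now apply Theorem~\ref{decidable}.
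\end{proof}

\section{Reducts of amalgamation classes}

Finally we show that Theorem~\ref{decidable} depends on keeping the language fixed. In \cite{rydval2} it is shown that one cannot decide whether a class defined by an SNP sentence (a universal sentence preceded by existential quantifiers over relations) consists of the reducts of the members of a finitely constrained amalgamation class. Question 5 there asks whether this remains so for universal sentences. It does, even for Horn sentences. As in \cite{brs} and \cite{rydval2}, we encode context-free grammars. We use the standard fact that it is undecidable whether a grammar in Chomsky normal form generates every non-empty word over its alphabet (see \cite{hu}).

\begin{thm} \label{reducts}
From a context-free grammar $G$ in Chomsky normal form one can compute Horn sentences $\Psi$ and $\Psi^+$ such that $\Mod(\Psi^+)$ is an amalgamation class, and:
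\begin{enumerate}
\item[(i)] if $G$ generates every non-empty word, then $\Mod(\Psi)$ is the class of reducts of the members of $\Mod(\Psi^+)$;
\item[(ii)] otherwise, $\Mod(\Psi)$ does not have the joint embedding property, and so is not the class of reducts of any amalgamation class.
\end{enumerate}
\end{thm}

\begin{proof}
The language of $\Psi$ has unary symbols $I, F, P$, a ternary symbol $R$, a binary symbol $D$, a binary symbol $E_c$ for each letter $c$, and a binary symbol $K$ for each non-terminal $K$. Let $K_0$ be the start symbol. The clauses come in three groups.
\begin{enumerate}
\item[(a)] $I(u) \to R(a, b, u)$, and $R(a, b, u) \wedge E_c(u, v) \to R(a, b, v)$ for each letter $c$, and $R(a, b, u) \wedge F(u) \to D(a, b)$.
\item[(b)] $E_c(u, v) \to K(u, v)$ for each production $K \to c$, and
\[ K_1(u, v) \wedge K_2(v, v') \wedge D(u, v') \to K(u, v') \]
for each production $K \to K_1 K_2$.
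\item[(c)] $I(u) \wedge K_0(u, v) \wedge F(v) \to \bot$, and $I(u) \wedge F(u) \to \bot$, and $P(a) \wedge D(a, a) \to \bot$.
\end{enumerate}
By a \emph{route} we mean a directed walk along the relations $E_c$ from an element of $I$ to an element of $F$. By (a), if a model has a route then $D$ holds of all its pairs.

The sentence $\Psi^+$ has in addition a binary symbol $\preceq$ and unary symbols $I^*, F^*$. Besides $\Psi$, it says that $\preceq$ is a quasi-order including each $E_c$, that $I^*$ includes $I$ and is closed upwards, that $F^*$ includes $F$ and is closed downwards, and that $I^*$ and $F^*$ are disjoint. It also contains the clauses (a) with $I^*, \preceq, F^*$ in place of $I, E_c, F$. We call these (a$^*$).

Let $B_1, B_2 \in \Mod(\Psi^+)$ agree on $A = B_1 \cap B_2$. In $B_1 \cup B_2$ we alter only $\preceq$ and $R$. Replace $\preceq$ by its transitive closure. As usual for quasi-orders, this induces the original relation on each $B_i$, and if $u \preceq v$ with $u \in B_j$, $v \in B_i$ and $i \ne j$, then $u \preceq u_0 \preceq v$ for some $u_0 \in A$. The sets $I^*$ and $F^*$ remain disjoint, and closed upwards and downwards respectively. Let $R(a, b, v)$ hold if $v \in I^*$, or if $R(a, b, u)$ holds in some $B_j$ for some $u \preceq v$.

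This adds no fact $R(a, b, v)$ with $a, b, v \in B_i$. That is clear if $v \in I^*$ or $j = i$. Otherwise $a, b \in A$, and for $u_0$ as above, $R(a, b, u_0)$ holds in $B_j$, hence in $B_i$, and so $R(a, b, v)$ holds in $B_i$. The first two clauses of (a$^*$) hold by definition. For the third, suppose that $R(a, b, v)$ holds and $v \in F^*$. Then $v \notin I^*$, so $R(a, b, u)$ holds in some $B_j$ with $u \preceq v$. Thus $u \in F^*$, and $D(a, b)$ holds in $B_j$. The clauses (a) follow from (a$^*$). In each clause of (b) and (c), only unaltered relations occur, and any two variables occur together in a premise. An instance with true premises therefore lies within one $B_i$, where the clause holds. So we have an amalgam.

Suppose that $G$ generates every non-empty word. In a model of $\Psi$ with a route from $u$ to $v$, the route has positive length by (c), and $D$ holds everywhere. So (b) gives $K_0(u, v)$, contrary to (c). Hence no model of $\Psi$ has a route. Each model therefore expands to a model of $\Psi^+$, on taking $\preceq$ to be reachability along the $E_c$, and $I^*$ and $F^*$ to be the upward closure of $I$ and the downward closure of $F$. This proves (i).

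Suppose instead that $G$ does not generate $c_1 \ldots c_n$, where $n \ge 1$. On $\{0, \ldots, n\}$ let $I = \{0\}$, $F = \{n\}$ and $P = \emptyset$, let $R$ and $D$ hold everywhere, and take just the edges $E_{c_i}(i - 1, i)$. Let $K(i, j)$ hold when $i < j$ and $K$ generates $c_{i+1} \ldots c_j$. This is a model of $\Psi$ with a route. The structure on $\{a\}$ whose only fact is $P(a)$ is also a model. In a model embedding both, $D(a, a)$ would hold, contrary to (c). This proves (ii).
\end{proof}

For Horn sentences, then, amalgamation is decidable, while joint embedding and amalgamation after expansion are not. We have not tried to optimize the bound $N$. There is a considerable gap between the running time in Theorem~\ref{decidable} and the 2ExpTime lower bound of \cite{rydval3}, and we leave the exact complexity open.

\begin{thebibliography}{99}

\bibitem{bks}
M.~Bodirsky, S.~Kn\"auer and F.~Starke,
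ASNP: a tame fragment of existential second-order logic,
Proceedings of Computability in Europe (CiE 2020), Springer, 2020.

\bibitem{brs}
M.~Bodirsky, J.~Rydval and A.~Schrottenloher,
Universal Horn sentences and the joint embedding property,
Discrete Math.\ Theor.\ Comput.\ Sci.\ 23, no.~2 (2022).

\bibitem{cherlin}
G.~Cherlin,
The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments,
Mem.\ Amer.\ Math.\ Soc.\ 131 (1998), no.~621.

\bibitem{cgkv}
S.~Cosmadakis, H.~Gaifman, P.~Kanellakis and M.~Vardi,
Decidable optimization problems for database logic programs,
Proceedings of STOC 1988, 477--490.

\bibitem{hu}
J.~E.~Hopcroft and J.~D.~Ullman,
Introduction to Automata Theory, Languages, and Computation,
Addison-Wesley, 1979.

\bibitem{lachlan1}
A.~H.~Lachlan,
Homogeneous structures,
Proceedings of the International Congress of Mathematicians, Berkeley, 1986, 314--321.

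\bibitem{lachlan2}
A.~H.~Lachlan,
Stable finitely homogeneous structures: a survey,
in Algebraic Model Theory, Kluwer, 1997, 145--159.

\bibitem{lt}
D.~C.~Lockett and J.~K.~Truss,
Homogeneous coloured multipartite graphs,
European J.\ Combin.\ 42 (2014), 217--242.

\bibitem{mckinsey}
J.~C.~C.~McKinsey,
The decision problem for some classes of sentences without quantifiers,
J.\ Symbolic Logic 8 (1943), 61--76.

\bibitem{rydval1}
J.~Rydval,
Homogeneity and homogenizability: hard problems for the logic SNP,
Proceedings of ICALP 2024, LIPIcs 297, 150:1--150:20.

\bibitem{rydval2}
J.~Rydval,
Finitely bounded homogeneity turned inside-out,
arXiv:2108.00452.

\bibitem{rydval3}
J.~Rydval,
Exponential lower bounds for Horn amalgamation,
arXiv:2608.12206, 2026.

\end{thebibliography}
\end{document}
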